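\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Cosmetic crossings and higher order covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the cosmetic crossing conjecture for every genus $g$ knot whose Alexander polynomial has degree $2g$, is not a product of two nontrivial Alexander polynomials, and has no three roots with product $1$. In each degree, the last two conditions hold for a set of Alexander polynomials of density one, and in genus two the last condition is not needed. We also show, using correction terms, that a cosmetic crossing circle of an arbitrary knot lifts to nullhomologous curves in every cyclic branched cover that is a rational homology sphere.
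\end{abstract}
\maketitle

\section{Introduction}

A \emph{crossing disk} for an oriented knot $K\subset S^3$ is a disk meeting $K$ in two points of opposite sign. Its boundary $c$ is a \emph{crossing circle}. Surgery on $c$ with coefficient $-1/n$ turns $K$ into a knot $K_n$. This is a \emph{generalized crossing change}, and an ordinary one if $n=\pm1$. The circle $c$ is \emph{nugatory} if it bounds a disk in $S^3-K$. The change is \emph{cosmetic} if $n\ne0$, $c$ is not nugatory, and $K_n$ is isotopic to $K$ as an oriented knot. The cosmetic crossing conjecture of X.-S. Lin \cite[Problem 1.58]{kirby} predicts that no crossing change is cosmetic.

The conjecture was proved for the unknot by M. Scharlemann and A. Thompson \cite{st}, for two-bridge knots by I. Torisu \cite{torisu}, and for fibered knots by E. Kalfagianni \cite{kalf}. Building on \cite{bfkp}, T. Ito \cite{ito1} proved it for genus one knots with nontrivial Alexander polynomial. J. Wang \cite{wang} treated twists in the band of a band sum of a split link. A different line of attack uses the $2$-fold branched cover. T. Lidman and A. Moore \cite{lm} proved the conjecture when this cover is an L-space whose homology has summands of square-free order, and J. Boninger \cite{boninger} found a condition on the Alexander polynomial that also suffices when the cover is an L-space. Recently S.-J. Lee \cite{lee} proved the conjecture whenever the $2$-fold cover is an L-space, which includes all alternating knots. Lee's main tool is a monotonicity theorem for the sum of the Heegaard Floer correction terms.

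Our starting point is the idea of S. Jabuka \cite{jabuka} that the correction terms of covers of higher order carry information which those of the $2$-fold cover, used in \cite{mo}, do not. We bring this idea to the study of cosmetic crossings. It leads to results that assume nothing about fibering or L-spaces, and whose hypotheses involve only the genus $g(K)$ and the Alexander polynomial $\Delta_K$.

\begin{definition}\label{def}
An Alexander polynomial $\Delta\neq1$ is \emph{indecomposable} if it is not a product of two nonconstant symmetric Laurent polynomials with integer coefficients. It is \emph{nonresonant} if no three of its roots, repetitions allowed, have product $1$.
\end{definition}

Thus $\Delta$ is indecomposable when it is irreducible, or of the form $f(t)f(t^{-1})$ with $f$ irreducible and not symmetric. In both cases its roots are simple. By the degree of $\Delta$ we mean its breadth. Our main result is the following.

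\begin{theorem}\label{main}
Let $K$ be a knot with $\deg\Delta_K=2g(K)$. If $\Delta_K$ is indecomposable and nonresonant, then $K$ admits no cosmetic generalized crossing change.
\end{theorem}

In low genus we can say more.

\begin{theorem}\label{genustwo}
Let $K$ be a knot with $\deg\Delta_K=2g(K)\le4$ and with $\Delta_K$ indecomposable. If $c$ is a crossing circle that is not nugatory and $n\neq0$, then $K_n$ is isotopic neither to $K$ nor to its reverse.
\end{theorem}

The genus one case of theorem \ref{genustwo} is the result of Ito mentioned above. Both theorems rely on the next one, which applies to all knots and to twists on any number of strands. We write $Y_q(K)$ for the $q$-fold cyclic cover of $S^3$ branched along $K$.

\begin{theorem}\label{covers}
Let $K$ be any knot and let $c\subset S^3-K$ be an unknot with $\lk(c,K)=0$. Suppose that, for some $n\neq0$, surgery on $c$ with coefficient $-1/n$ turns $K$ into $K$ or its reverse. Then the lifts of $c$ are nullhomologous in every $Y_q(K)$ that is a rational homology sphere. If no root of $\Delta_K$ is a root of unity, then the lifts of $c$ are trivial in the Alexander module of $K$.
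\end{theorem}

\subsection{Examples}
Write the Conway polynomial of $K$ as $1+a_1z^2+\dots+a_gz^{2g}$, where $z^2=t-2+t^{-1}$. The claims in the first two examples are verified in section \ref{arithmetic}.

\begin{example}[Generic polynomials]\label{ex1}
Fix $g\geq2$. As $N\to\infty$, the proportion of integer vectors $(a_1,\dots,a_g)\in[-N,N]^g$ giving an indecomposable, nonresonant polynomial of degree $2g$ tends to $1$. Theorem \ref{main} applies to all genus $g$ knots with such a polynomial.
\end{example}

\begin{example}[An Eisenstein condition]\label{ex2}
Let $K$ have genus $g$. If some prime $p$ divides all of $a_1,\dots,a_g$ and $p^2$ does not divide $a_g$, then theorem \ref{main} applies to $K$. No such knot is fibered.
\end{example}

\begin{example}[Determinant one]\label{ex3}
Let $K$ be a genus two knot with
$$\Delta_K=-4t^2+9-4t^{-2}=f(t)f(t^{-1}),\qquad f=2t^2+t-2.$$
Theorem \ref{genustwo} applies to $K$. Here $Y_2(K)$ is an integral homology sphere, so the case $q=2$ of theorem \ref{covers} is empty. By contrast, $H_1(Y_3(K))$ has order $13^2$.
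\end{example}

\begin{remark}
We do not prove the conjecture for all knots. When $\deg\Delta_K<2g(K)$, and in particular when $\Delta_K=1$, we obtain only theorem \ref{covers}. For decomposable polynomials, corollary \ref{separates} and proposition \ref{nilpotent} restrict the position of a cosmetic crossing without excluding it.
\end{remark}

\subsection{Organization}
Section \ref{circles} describes crossing circles in terms of Seifert surfaces and branched covers. Section \ref{background} collects the results we quote. Section \ref{monotonicity} proves theorem \ref{covers}, and deduces that in theorems \ref{main} and \ref{genustwo} a cosmetic crossing would have to twist a Seifert surface along a separating arc. Such arcs are excluded in two ways. Section \ref{part1} uses the covers of orders $2$ and $3$ and proves theorem \ref{genustwo}. Section \ref{part2} uses the infinite cyclic cover and proves theorem \ref{main}. Section \ref{arithmetic} returns to the examples.

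\section{Crossing circles}\label{circles}

\subsection{Crossing circles and Seifert surfaces}\label{surfaces}
Let $c$ be an unknot with $\lk(c,K)=0$, and let $F$ be a Seifert surface for $K$ disjoint from $c$. Let $M$ be the closure of the complement of a thickening $F\times[-1,1]$. For a curve $a\subset F$, write $a^\pm$ for its two pushoffs. Fix a basis of $H_1(F)$ and define the Seifert matrix by $a^TVb=\lk(a,b^+)$.

A curve $x\subset M$ has a \emph{linking vector} $u_x$, defined by $a^Tu_x=\lk(a,x)$. By Alexander duality $u_x$ determines the class of $x$ in $H_1(M)$. Note that
$$u_{b^+}=Vb,\qquad u_{b^-}=V^Tb.$$
We abbreviate $u=u_c$.

\begin{lemma}\label{isotropic}
If $n\neq0$ and $\Delta_{K_n}=\Delta_K$, then $u^T(V-tV^T)^{-1}u=0$ in $\Q(t)$.
\end{lemma}

\begin{proof}
The surgery turns $F$ into a Seifert surface for $K_n$ with Seifert matrix $V_n=V+nuu^T$. Therefore
$$\det(V_n-tV_n^T)=\det(V-tV^T)\,\bigl(1+n(1-t)\,u^T(V-tV^T)^{-1}u\bigr).$$
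Both determinants equal $t^{g(F)}\Delta_K(t)$, where $\Delta_K$ is symmetric and $\Delta_K(1)=1$.
\end{proof}

The next lemma is standard; see \cite[Section 2]{bfkp}.

\begin{lemma}\label{arc}
Let $c$ be a crossing circle for a nontrivial knot $K$. Suppose that $c$ is not nugatory and that $g(K_n)=g(K)$ for some $n\neq0$. After an isotopy of $c$ in $S^3-K$, there is a Seifert surface $F$ of genus $g(K)$ that misses $c$ and meets a crossing disk for $c$ in a single arc $\alpha$. The arc separates $F$ if and only if $u=0$. If it does, both sides have positive genus.
\end{lemma}

\begin{proof}
Since $c$ is not nugatory, the exterior of $K\cup c$ is irreducible. Choose $F$ of least genus among the Seifert surfaces that miss $c$. By Gabai's theorem \cite[Corollary 2.4]{gabai}, $F$ stays norm minimizing after all but at most one Dehn filling along $c$. So $g(F)$ equals $g(K)$ or $g(K_n)$, and these agree.

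The crossing disk meets $F$ in one arc $\alpha$ and some circles. Shrink the disk to a thin neighborhood of $\alpha$. Then $a^Tu=\pm\, a\cdot\alpha$, so $u=0$ exactly when $\alpha$ separates. If $\alpha$ cut a disk $F'$ off $F$, then $c$ would bound a disk in $S^3-K$, namely the rest of $\partial(F'\times[-1,1])$.
\end{proof}

\subsection{Linking numbers in branched covers}
The complement of $F\times[-1,1]$ lifts to $q$ sheets $M_j\subset Y_q(K)$, $j\in\Z/q$. Number them so that the negative side of $F$ in $M_j$ adjoins the positive side of $F$ in $M_{j+1}$. For a curve $x\subset M$ let $x_j$ be its lift to $M_j$. The following formula is well known; compare \cite{py}.

\begin{lemma}\label{linking}
Suppose that $Y_q(K)$ is a rational homology sphere. For disjoint curves $x,y$ in the interior of $M$ and any $\omega$ with $\omega^q=1$,
$$\sum_j\omega^j\,\lk(x_0,y_j)=\lk(x,y)-(1-\omega)\,u_x^T(V-\omega V^T)^{-1}u_y.$$
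\end{lemma}

\begin{proof}
The hypothesis says that $V-\omega V^T$ is invertible. Let $b=(V-\omega V^T)^{-1}u_y\in H_1(F;\C)$, and take $b^\pm$ on $\partial M$. The cycle $y-b^++\omega b^-$ has linking vector zero, so it bounds a complex $2$-chain $C$ in $M$. The cycles $b^-_j$ and $b^+_{j+1}$ cobound annuli outside the sheets. Adding these annuli to $\sum_j\omega^jC_j$ gives a chain with boundary $\sum_j\omega^jy_j$. It meets $x_0$ in
$$x\cdot C=\lk(x,\,y-b^++\omega b^-)=\lk(x,y)-(1-\omega)u_x^Tb.\qedhere$$
\end{proof}

\subsection{Separating arcs}\label{projector}
Suppose now that $F$ has genus $g$, that $\deg\Delta_K=2g$, and that $\Delta_K$ has simple roots. Then $V$ is invertible over $\Q$. On $H=H_1(F;\C)$ define
$$h=V^{-1}V^T,\qquad \Omega=V-V^T=V(1-h).$$
The operator $h$ preserves the intersection form $\Omega$, and its eigenvalues are the roots of $\Delta_K$. None of them is $\pm1$. Choose an eigenvector $x_\mu$ for each root $\mu$. Then $\Omega(x_\mu,x_\nu)\ne0$ exactly when $\mu\nu=1$.

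Let an arc $\alpha$ separate $F$ into surfaces $F'$ and $F''$ of genera $g'$ and $g''$. This gives an $\Omega$-orthogonal splitting $H=H'\oplus H''$, defined over $\Q$. Let $E$ be the projection onto $H'$, and put
$$Ex_\nu=\sum_\mu E_{\mu\nu}x_\mu,\qquad w_{\mu\nu}=E_{\mu\nu}E_{\nu\mu}.$$
With $\epsilon_\mu=\Omega(x_{1/\mu},x_\mu)=-\epsilon_{1/\mu}$, the self-adjointness of $E$ reads $\epsilon_\mu E_{\mu\nu}=\epsilon_\nu E_{1/\nu,1/\mu}$. It follows that
\begin{equation}\label{symmetries}
E_{\mu\mu}=E_{1/\mu,1/\mu},\qquad w_{\mu,1/\mu}=0,\qquad w_{\mu\nu}=w_{\nu\mu}=w_{1/\mu,1/\nu}.
\end{equation}

\begin{lemma}\label{factor}
If $w_{\mu\nu}=0$ whenever $\nu\neq\mu^{\pm1}$, then $\Delta_K$ is a product of symmetric integral Laurent polynomials of degrees $2g'$ and $2g''$.
\end{lemma}

\begin{proof}
From $E^2=E$ and \eqref{symmetries} we get $E_{\mu\mu}=\sum_\nu w_{\mu\nu}=E_{\mu\mu}^2$. So each $E_{\mu\mu}$ is $0$ or $1$, and the set $I=\{\mu\mid E_{\mu\mu}=1\}$ has $\tr E=2g'$ elements. By \eqref{symmetries} it is closed under inversion. It is also Galois invariant, because $E$ and $h$ are rational and
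$$E_{\mu\mu}=\tr\Bigl(E\prod_{\nu\neq\mu}\frac{h-\nu}{\mu-\nu}\Bigr).$$
Hence $t^{-g'}\prod_{\mu\in I}(t-\mu)$ is a symmetric rational factor of $\Delta_K$. Gauss's lemma completes the proof.
\end{proof}

\section{Background material}\label{background}

\subsection{Correction terms}
A rational homology sphere $Y$ with a spin$^c$-structure $\s$ has a correction term $d(Y,\s)\in\Q$. The sum
$$D(Y)=\sum_{\s\in Spin^c(Y)}d(Y,\s)$$
depends only on the oriented diffeomorphism type of $Y$.

\begin{theorem}[Ozsv\'ath--Szab\'o, {\cite[Section 9]{os}}]\label{dineq}
Let $W$ be a negative definite cobordism with $b_1(W)=0$ from a rational homology sphere $Y$ to a rational homology sphere $Y'$. For every $\t\in Spin^c(W)$,
$$d(Y',\t|_{Y'})\geq d(Y,\t|_Y)+\frac{c_1(\t)^2+b_2(W)}4.$$
\end{theorem}

\subsection{The Casson--Walker invariant}
Let $\lambda$ be the Casson--Walker invariant, normalized to extend Casson's invariant. Let $\kappa$ be a knot bounding a Seifert surface in a rational homology sphere $Y$. The Seifert matrix $A$ of the surface has rational entries, and we put $\Delta_\kappa(t)=\det(t^{1/2}A-t^{-1/2}A^T)$.

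\begin{theorem}[Walker, \cite{walker}]\label{walker}
If $Y'$ is the result of $1/m$ surgery on $\kappa$, then $\lambda(Y')=\lambda(Y)+\frac m2\Delta''_\kappa(1)$.
\end{theorem}

\subsection{Nilpotent quotients}
For a group $P$ with lower central series $P=P_1\supset P_2\supset\cdots$, let $\n(P)$ be the complexified Lie algebra of the Malcev completion of $P/P_4$. Its lower central quotients are $(P_k/P_{k+1})\otimes\C$ for $k=1,2,3$. If $P$ is free, these are the parts of degree $k$ of the free Lie algebra on $H_1(P;\C)$.

\begin{theorem}[Stallings, \cite{stallings}]\label{stallings}
A homomorphism $P\to P'$ that is bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$ induces an isomorphism $\n(P)\to\n(P')$.
\end{theorem}

\section{Monotonicity}\label{monotonicity}

The strict inequality in the next proposition is Lee's monotonicity theorem \cite{lee}. We include a proof of the form that we need.

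\begin{proposition}\label{onehandle}
Let $\gamma$ be a framed knot in a rational homology sphere $Y$, having rational linking number zero with its framing curve. Let $Y'$ be the result of $-1$ surgery on $\gamma$, relative to this framing. Then $Y'$ is a rational homology sphere and $D(Y')\geq D(Y)$. The inequality is strict if $[\gamma]\neq0$ in $H_1(Y;\Z)$.
\end{proposition}

\begin{proof}
Let $W$ be the trace of the surgery and let $\ell$ be the order of $[\gamma]$. The group $H_2(W)\cong\Z$ is generated by a class $S$ that maps to $\ell$ times the core of the handle in $H_2(W,Y)$. We have $S^2=-\ell^2$. So $W$ is negative definite and $Y'$ is a rational homology sphere. For $\t\in Spin^c(W)$ put $k(\t)=\langle c_1(\t),S\rangle/\ell$, so that $c_1(\t)^2=-k(\t)^2$.

The restriction maps from $Spin^c(W)$ to $Spin^c(Y)$ and to $Spin^c(Y')$ are onto. The fibers of the first are the orbits of the class dual to the cocore. The fibers of the second are the orbits of the class dual to the core. Each of these two classes evaluates to $\pm\ell$ on $S$, and so changes $k$ by $\pm2$. Therefore the set
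$$\mathcal T=\{\t\in Spin^c(W)\mid -1<k(\t)\le1\}$$
maps bijectively to both $Spin^c(Y)$ and $Spin^c(Y')$. Summing theorem \ref{dineq} over $\mathcal T$ gives
$$D(Y')\geq D(Y)+\sum_{\t\in\mathcal T}\frac{1-k(\t)^2}{4}\geq D(Y).$$
Some class in $H^2(W)$ evaluates to $1$ on $S$, and it changes $k$ by $2/\ell$. If $\ell\geq2$, then $k$ takes a value that is not an odd integer. In that case $|k(\t)|<1$ for some $\t\in\mathcal T$, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of theorem \ref{covers}]
After reflecting $S^3$ we may assume that $n>0$. Let $Y_q(K)$ be a rational homology sphere. Apply lemma \ref{linking} to $c$ and its $0$-framed pushoff. By lemma \ref{isotropic} the right-hand side vanishes for every $\omega$. So the lifts of $c$ have pairwise linking numbers zero, and each has linking number zero with its lifted framing curve.

Surgery on $c$ with coefficient $-1/n$ is the same as $-1$ surgery on $n$ parallel copies of $c$. Hence $Y_q(K_n)$ is obtained from $Y_q(K)$ by $-1$ surgery on a framed link whose $nq$ components have rational linking matrix zero. Perform these surgeries one at a time. Each of them leaves the linking matrix of the remaining components equal to zero, so proposition \ref{onehandle} applies at every step. If the lifts of $c$ are not nullhomologous, the first step is strict, and $D(Y_q(K_n))>D(Y_q(K))$. This is impossible, because the two oriented manifolds are diffeomorphic.

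Suppose next that no root of $\Delta_K$ is a root of unity. Then every $Y_q(K)$ is a rational homology sphere. The Alexander module $\mathcal A$ is finitely generated over $\Z[t^{\pm1}]$, and is therefore residually finite as a module. On a finite quotient $t$ has some finite order $q$, so the quotient factors through $\mathcal A/(t^q-1)\mathcal A=H_1(Y_q(K))$. A lift of $c$ thus dies in every finite quotient, and is zero.
\end{proof}

\begin{corollary}\label{separates}
Let $K$ be a nontrivial knot with $\deg\Delta_K=2g(K)$. Assume that $\Delta_K$ is irreducible, or that none of its roots is a root of unity. If $c$ is a crossing circle that is not nugatory, and $K_n$ is isotopic to $K$ or its reverse for some $n\neq0$, then the arc $\alpha$ of lemma \ref{arc} separates $F$ into two surfaces of positive genus.
\end{corollary}

\begin{proof}
We must show that $u=0$. Since $V$ is invertible, the inclusion of one sheet into the infinite cyclic cover identifies $H_1(M;\Q)$ with $\mathcal A\otimes\Q$. If no root of $\Delta_K$ is a root of unity, theorem \ref{covers} therefore gives $u=0$.

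If $\Delta_K$ is irreducible, write $u=Vb$ with $b$ rational. Expanding lemma \ref{isotropic} in powers of $t$ gives $u^Th^jb=0$ for all $j\geq0$. If $b$ were nonzero, the vectors $h^jb$ would span $H_1(F;\Q)$, forcing $u=0$. So $u=0$ in either case.
\end{proof}

An indecomposable polynomial that is not irreducible has no symmetric irreducible factor, and hence no cyclotomic one. So corollary \ref{separates} applies whenever $\Delta_K$ is indecomposable of degree $2g(K)$.

\section{Separating arcs part 1 -- Covers of orders two and three}\label{part1}

When $\alpha$ separates, the lifts of $c$ are nullhomologous and the strict inequality of proposition \ref{onehandle} is lost. We turn to the Casson--Walker invariant, which Ito \cite{ito2} has applied to cosmetic crossings in the $2$-fold cover. The point here is that different covers give independent equations. We use the notation of section \ref{projector}, and put
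$$k_q(\mu,\nu)=\frac{(\mu-\nu)(\mu^{q-1}-\nu^{q-1})}{(1-\mu^q)(1-\nu^q)}.$$

\begin{proposition}\label{casson}
Suppose that $F$ has genus $g$, that $\Delta_K$ has degree $2g$ and simple roots, and that $\alpha$ separates $F$. If $Y_q(K)$ is a rational homology sphere, then
$$\lambda(Y_q(K_n))-\lambda(Y_q(K))=\frac{nq}{2}\sum_{\mu,\nu}w_{\mu\nu}\,k_q(\mu,\nu),$$
where the sum is over all ordered pairs of roots of $\Delta_K$.
\end{proposition}

\begin{proof}
The circle $c$ is isotopic to $\partial(\alpha\times[-1,1])$, which bounds the subsurface $S$ of $\partial M$ containing $F'\times\{\pm1\}$. Push $S$ slightly into $M$. Its lifts $S_j$ are disjoint Seifert surfaces for the lifts $c_j$, and they induce the lifted framings. Since they are disjoint, surgery on one $c_i$ does not change the Seifert form of any other $S_j$. By theorem \ref{walker} and the deck symmetry, the left-hand side equals $-\frac{nq}2\Delta''_{c_0}(1)$.

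We compute the Seifert form $A$ of $S_0$. Its homology is the sum of two copies of $H'$, consisting of the classes $a^+$ and $a^-$. Take the normal to $S$ that points away from $F$. For $a,b\in H'$, the linking number in $S^3$ of $a^\pm$ with the pushoff of $b^+$ is $a^TVb$. With the pushoff of $b^-$ it is $a^TVhb$.

Put $N=(1-h^q)^{-1}$. Averaging over the $q$-th roots of unity gives
$$\frac1q\sum_\omega(1-\omega)(1-\omega h)^{-1}=(1-h^{q-1})N.$$
Now average lemma \ref{linking} over $\omega$, using $u_{a^+}^T=a^TVh$, $u_{a^-}^T=a^TV$, $u_{b^+}=Vb$ and $u_{b^-}=Vhb$. The result is
\begin{align*}
A(a^+,b^+)&=a^T\Omega Nb,& A(a^+,b^-)&=a^T\Omega hNb,\\
A(a^-,b^+)&=a^T\Omega h^{q-1}Nb,& A(a^-,b^-)&=a^T\Omega h^qNb.
\end{align*}
The $\Omega$-adjoint of $h$ is $h^{-1}$, and that of $N$ is $N^*=(1-h^{-q})^{-1}=1-N=-h^qN$. It follows that $A-A^T=\Omega\oplus-\Omega$ on $H'\oplus H'$, and that
$$G=(A-A^T)^{-1}A=\begin{pmatrix}EN&EhN\\ Eh^{-1}N^*&EN^*\end{pmatrix}.$$

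We have $\Delta_{c_0}(t)=\det(t^{1/2}G+t^{-1/2}(1-G))$, and $\tr G$ is half the size of $G$. Expanding to second order at $t=1$ gives $\Delta''_{c_0}(1)=\tr G(1-G)$. Hence
\begin{align*}
\Delta_{c_0}''(1)&=2\tr(ENEN^*)-2\tr(EhNEh^{-1}N^*)\\
&=2\sum_{\mu,\nu}w_{\mu\nu}\frac{1-\mu\nu^{-1}}{(1-\mu^q)(1-\nu^{-q})}.
\end{align*}
The fractions belonging to $(\mu,\nu)$ and $(\nu,\mu)$ add up to $-k_q(\mu,\nu)$. Since $w$ is symmetric, $\Delta_{c_0}''(1)=-\sum_{\mu,\nu} w_{\mu\nu}k_q(\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{genustwo}]
Suppose that $K_n$ is isotopic to $K$ or its reverse. By corollary \ref{separates}, $\alpha$ separates $F$ into two surfaces of positive genus. So $g(K)=2$. Let $\mu^{\pm1},\nu^{\pm1}$ be the roots of $\Delta_K$.

The function $k_q$ is symmetric, vanishes on the diagonal, and is unchanged when both arguments are inverted. The covers $Y_2(K)$ and $Y_3(K)$ are rational homology spheres. So proposition \ref{casson} and \eqref{symmetries} give
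$$w_{\mu\nu}\,k_q(\mu,\nu)+w_{\mu,1/\nu}\,k_q(\mu,1/\nu)=0\qquad\text{for }q=2,3.$$
Both coefficients are nonzero when $q=2$. Moreover
$$\frac{k_3(\mu,\nu)}{k_2(\mu,\nu)}=(\mu+\nu)\rho,\qquad \frac{k_3(\mu,1/\nu)}{k_2(\mu,1/\nu)}=(\mu\nu+1)\rho,$$
where
$$\rho=\frac{(1+\mu)(1+\nu)}{(1+\mu+\mu^2)(1+\nu+\nu^2)}\neq0.$$
The two ratios differ by $(1-\mu)(1-\nu)\rho\neq0$. The two equations are therefore independent, and $w_{\mu\nu}=w_{\mu,1/\nu}=0$. By \eqref{symmetries} and lemma \ref{factor}, $\Delta_K$ is decomposable. This is a contradiction.
\end{proof}

\section{Separating arcs part 2 -- The infinite cyclic cover}\label{part2}

In higher genus there are more unknowns $w_{\mu\nu}$, and we isolate each of them by working in the infinite cyclic cover. The deck transformation acts on a nilpotent quotient of its fundamental group. The invariant we extract is the resonant cubic term of this action, as in the Poincar\'e--Dulac normal form of a map near a fixed point. This plays the role that the $2$-loop polynomial plays in \cite{ito1}. For related computations of the effect of surgery on nilpotent quotients, see \cite{km}.

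\begin{proposition}\label{nilpotent}
Suppose that $F$ has genus $g$, and that $\Delta_K$ has degree $2g$, has simple roots and is nonresonant. Suppose that $\alpha$ separates $F$ into surfaces of genera $g'$ and $g''$. If $K_n$ is isotopic to $K$ as an oriented knot for some $n\neq0$, then $\Delta_K$ is a product of symmetric integral Laurent polynomials of degrees $2g'$ and $2g''$.
\end{proposition}

\begin{proof}
1. \emph{The monodromy.} Take the base point on $\partial F''$, next to an endpoint of $\alpha$. The two pushoffs define homomorphisms $i^\pm:\pi_1(F)\to P=\pi_1(M)$. They induce isomorphisms on rational first homology because $V$ is invertible, and $H_2(M;\Q)=0$ by Alexander duality. By theorem \ref{stallings} they induce isomorphisms $\n(\pi_1F)\to\n$, where $\n=\n(P)$. Define an automorphism of $\n$ by
$$\Phi=i^-\circ(i^+)^{-1}.$$

Identify $H_1(M;\C)$ with $H$ by means of $i^+$. The lower central quotients of $\n$ then become the parts $L_1=H$, $L_2$ and $L_3$ of the free Lie algebra on $H$, and $L_3$ is a subspace of $\n$. On each $L_j$ the map $\Phi$ acts as the map induced by $h=V^{-1}V^T$, which we also call $h$. We write $\bar x\in H$ for the image of $x\in\n$.

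The inclusion of a sheet into the infinite cyclic cover is an isomorphism on rational first homology, and the cover has $H_2=0$. By theorem \ref{stallings} again, $\n$ is identified with $\n(\Gamma')$, where $\Gamma'$ is the commutator subgroup of the knot group. The knot group is obtained from $P$ by adjoining a meridian that conjugates $i^+$ to $i^-$. So $\Phi$ is conjugation by a meridian. The longitude lies in $P_2$, and its class in $L_2=\Lambda^2H$ is the bivector $\varpi$ dual to the intersection form. As a tensor,
$$\varpi=\sum_\kappa\gamma_\kappa\,x_\kappa\otimes x_{1/\kappa},\qquad\text{with all }\gamma_\kappa\neq0.$$

\smallskip
2. \emph{The effect of the twist.} The curve $c$ is parallel to $\partial(\alpha\times[-1,1])\subset\partial M$, and its $0$-framing is the one induced by $\partial M$. Surgery on $c$ therefore does not change $M$. It changes the identification of $\partial M$ with $\partial(F\times[-1,1])$ by $n$ Dehn twists along $c$. So the pushoffs for $K_n$ are
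$$i_n^\pm=c^k\,i^\pm\,c^{-k}\ \text{ on }\pi_1(F'),\qquad i_n^\pm=i^\pm\ \text{ on }\pi_1(F''),$$
where $k=\pm n$. With a suitable orientation, $c=i^+(\partial F')\,i^-(\partial F')^{-1}$ in $P$. Hence $c\in P_2$, and its class in $L_2$ is
$$\bar c=(1-h)\varpi',\qquad\text{where }\varpi'=(E\otimes1)\varpi$$
is the class of $\partial F'$. The longitude of $K_n$ again has class $\varpi$.

On $\n$, conjugation by $c^k$ is the map $x\mapsto x+k[\bar c,\bar x]$. So $i_n^\pm=\Psi_\pm\circ i^\pm$, where
$$\Psi_+(x)=x+k[\bar c,E\bar x],\qquad\Psi_-(x)=x+k[\bar c,hEh^{-1}\bar x].$$
The automorphism associated to $K_n$ is $\Phi_n=\Psi_-\Phi\Psi_+^{-1}$. Thus
\begin{equation}\label{change}
\Phi_n(x)=\Phi(x)+k\,\delta(\bar x),\qquad \delta(v)=\bigl[(1-h)^2\varpi',\,hEv\bigr]\in L_3.
\end{equation}

\smallskip
3. \emph{An invariant.} Let $\mu$ be a root of $\Delta_K$. The eigenvalues of $h$ on $L_2$ are products of two roots. The set of roots is closed under inversion, so nonresonance says that $\mu$ is not such a product.

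Choose a lift $\tilde x_\mu\in\n$ of $x_\mu$ in the generalized $\mu$-eigenspace of $\Phi$. By the previous paragraph, $\tilde x_\mu$ is unique up to adding an element of the $\mu$-eigenspace $L_3^\mu$ of $h$ on $L_3$, and
$$R(x_\mu)=(\Phi-\mu)\tilde x_\mu$$
lies in $L_3^\mu$. Since $\Phi-\mu$ vanishes on $L_3^\mu$, this defines a linear map $R:H\to L_3$ that depends only on $\Phi$. Define $R_n$ from $\Phi_n$ in the same way.

Let $\mathrm{pr}_\mu$ be the projection of $L_3$ onto $L_3^\mu$ along the other eigenspaces. Choose $y\in L_3$ with $(h-\mu)y=-k(1-\mathrm{pr}_\mu)\delta(x_\mu)$. By \eqref{change},
$$(\Phi_n-\mu)(\tilde x_\mu+y)=R(x_\mu)+k\,\mathrm{pr}_\mu\delta(x_\mu)\in L_3^\mu.$$
So $\tilde x_\mu+y$ is an admissible lift for $\Phi_n$, and
\begin{equation}\label{Rchange}
R_n(x_\mu)=R(x_\mu)+k\,\mathrm{pr}_\mu\delta(x_\mu).
\end{equation}

\smallskip
4. \emph{Using the isotopy.} An oriented isotopy from $K$ to $K_n$ gives an isomorphism of knot groups that preserves meridian and longitude. By step 1 it gives an automorphism $\Theta$ of $\n$ with $\Theta\Phi\Theta^{-1}=\Phi_n$. Let $\theta$ be the induced map on $H$, and on each $L_j$. Then $\theta\varpi=\varpi$ and $R_n\theta=\theta R$. Since $\theta$ commutes with $h$, we have $\theta x_\mu=\theta_\mu x_\mu$ for some scalars $\theta_\mu$. Since $\theta$ fixes $\varpi$, we have $\theta_\mu\theta_{1/\mu}=1$.

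Fix roots $\mu$ and $\nu\neq\mu^{\pm1}$. The space $L_3$ is graded by the number of occurrences of each generator $x_\kappa$. Let $Z\subset L_3^\mu$ be the summand in which each of $x_\mu$, $x_\nu$, $x_{1/\nu}$ occurs once. It has the basis
$$[[x_\mu,x_{1/\nu}],x_\nu],\qquad[[x_\mu,x_\nu],x_{1/\nu}].$$
On $Z$ the map $\theta$ is multiplication by $\theta_\mu\theta_\nu\theta_{1/\nu}=\theta_\mu$. So the equation $R_n\theta=\theta R$ shows that $R_n(x_\mu)$ and $R(x_\mu)$ have the same component in $Z$. By \eqref{Rchange}, the component of $\delta(x_\mu)$ in $Z$ is zero.

It remains to compute this component. We have $hEx_\mu=\sum_\kappa\kappa E_{\kappa\mu}x_\kappa$. The coefficient of $[x_\mu,x_{1/\nu}]$ in $(1-h)^2\varpi'$ is $(1-\mu/\nu)^2\gamma_\nu E_{\mu\nu}$. The coefficient of $[x_\nu,x_{1/\nu}]$ is zero, because $h$ fixes this bracket. Hence the component is
\begin{multline*}
\nu\gamma_\nu(1-\mu/\nu)^2\,w_{\mu\nu}\,[[x_\mu,x_{1/\nu}],x_\nu]\\
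+\nu^{-1}\gamma_{1/\nu}(1-\mu\nu)^2\,w_{\mu,1/\nu}\,[[x_\mu,x_\nu],x_{1/\nu}].
\end{multline*}
Therefore $w_{\mu\nu}=0$ whenever $\nu\neq\mu^{\pm1}$, and lemma \ref{factor} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose that $K$ admits a cosmetic generalized crossing change. By lemma \ref{arc} and corollary \ref{separates}, it twists a minimal genus Seifert surface along an arc that separates it into two surfaces of positive genus. The roots of $\Delta_K$ are simple, so proposition \ref{nilpotent} shows that $\Delta_K$ is decomposable. This contradicts the hypothesis.
\end{proof}

\section{Examples -- The arithmetic of the hypotheses}\label{arithmetic}

We begin with example \ref{ex1}. Let $\mu_1^{\pm1},\dots,\mu_g^{\pm1}$ be the roots of $\Delta$. Up to sign, the $a_i$ are the elementary symmetric functions of the numbers $(\mu_j-2+\mu_j^{-1})^{-1}$. So when the $a_i$ are indeterminates, the Galois group of $\Delta$ is the group $W_g$ of all permutations and inversions of the $\mu_j$. By the quantitative form of Hilbert's irreducibility theorem \cite{cohen}, the integer vectors $(a_1,\dots,a_g)$ for which $\Delta$ has degree $2g$ and Galois group $W_g$ have density one.

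Such a polynomial is irreducible. A resonance would be a relation $\prod\mu_j^{m_j}=1$ with $\sum m_j$ odd, so some $m_j$ would be nonzero. Applying the automorphism that inverts only $\mu_j$ gives $\mu_j^{2m_j}=1$. Then $\Delta$ would be cyclotomic and its Galois group abelian. But $W_g$ is not abelian for $g\geq2$.

In example \ref{ex2} we have
$$t^g\Delta_K(t)=t^g+\sum_{i=1}^ga_i\,t^{g-i}(t-1)^{2i}.$$
Every coefficient except that of $t^g$ is divisible by $p$, and the first and last are not divisible by $p^2$. In particular $\Delta_K$ has degree $2g$ and is not monic. The Newton polygon shows that $g$ of the roots have $p$-adic valuation $1/g$ and the other $g$ have valuation $-1/g$. It also shows that each of these two sets of roots is a single Galois orbit over $\Q_p$. A nonconstant symmetric factor of $\Delta_K$ has a root of each kind, so it has all the roots. Thus $\Delta_K$ is indecomposable. A product of three roots has valuation an odd multiple of $1/g$, so $\Delta_K$ is also nonresonant.

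\begin{thebibliography}{99}

\bibitem{bfkp} C. Balm, S. Friedl, E. Kalfagianni and M. Powell, \emph{Cosmetic crossings and Seifert matrices}, Comm. Anal. Geom. 20 (2012).

\bibitem{boninger} J. Boninger, \emph{An Alexander polynomial obstruction to cosmetic crossing changes}, preprint (2024).

\bibitem{cohen} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. 43 (1981).

\bibitem{gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds II}, J. Differential Geom. 26 (1987).

\bibitem{ito1} T. Ito, \emph{Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{ito2} T. Ito, \emph{Applications of the Casson--Walker invariant to the knot complement and the cosmetic crossing conjectures}, Geom. Dedicata 216 (2022).

\bibitem{jabuka} S. Jabuka, \emph{Concordance invariants from higher order covers}, Topology Appl. 159 (2012), 2694--2710.

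\bibitem{kalf} E. Kalfagianni, \emph{Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. 669 (2012).

\bibitem{kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{km} Y. Kuno and G. Massuyeau, \emph{Generalized Dehn twists on surfaces and homology cylinders}, Algebr. Geom. Topol. 21 (2021).

\bibitem{lee} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{lm} T. Lidman and A. H. Moore, \emph{Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{mo} C. Manolescu and B. Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007).

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

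\bibitem{py} J. Przytycki and A. Yasuhara, \emph{Linking numbers in rational homology $3$-spheres, cyclic branched covers and infinite cyclic covers}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{st} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989).

\bibitem{stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

\bibitem{torisu} I. Torisu, \emph{On nugatory crossings for knots}, Topology Appl. 92 (1999).

\bibitem{walker} K. Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Studies 126, Princeton University Press, 1992.

\bibitem{wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022).

\end{thebibliography}

\end{document}
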